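# Walks on flags: a short proof that ruling polynomials count augmentations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Henry and Rutherford proved that the $m$-graded ruling polynomial of a Legendrian link, evaluated at $z=q^{1/2}-q^{-1/2}$, is a normalized count of augmentations over $\mathbb F_q$. We give a short elementary proof for all links, all $m$ and all $q$. Augmentations of a plat front become walks on the flags of one fixed complex. One change of basis describes each step of a walk. Counting the walks from both ends gives the normalization.

## 1. Introduction

Let $L\subset(\mathbb R^3,\ker(dz-y\,dx))$ be an oriented Legendrian link with $c$ components and a chosen Maslov potential. Let $m\ge0$ divide twice the rotation number of every component.

The Chekanov–Eliashberg DGA of $L$ is defined over $\mathbb Z[t_1^{\pm1},\dots,t_c^{\pm1}]$, using one base point on each component. An *$m$-graded augmentation* to a field $\mathbb F$ is a unital ring homomorphism $\varepsilon$ from this DGA to $\mathbb F$ that satisfies $\varepsilon\partial=0$ and vanishes on generators whose degree is nonzero mod $m$. These augmentations form an affine algebraic set $V(\mathbb F)$. Put
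$$\mathit{Aug}_m(L,q)=q^{-\dim V(\mathbb C)}\,|V(\mathbb F_q)|.$$
Let $R^m_L(z)$ be the $m$-graded ruling polynomial, and let $d$ be its maximal degree in $z$.

**Theorem** (Henry–Rutherford [HR, Theorem 1.1]). *For every prime power $q$, with $z=q^{1/2}-q^{-1/2}$,*
$$\mathit{Aug}_m(L,q)=q^{-(d+c)/2}\,z^c\,R^m_L(z).$$
*If $R_L^m=0$, then $V$ is empty and both sides are read as $0$.*

### Previous results

Fuchs, Fuchs–Ishkhanov and Sabloff [Fu, FI, Sa] showed that augmentations to $\mathbb F_2$ exist exactly when normal rulings do. Ng and Sabloff [NS] proved the counting formula, with a different normalization, for $q=2$ and $m$ zero or odd.

The proof in [HR] introduces two standard forms of Morse complex sequences. It matches them by a calculus of handleslide moves, solves a system of equations by contracting graphs, and controls the powers of $q$ with an interlacing index adapted from [NS].

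The simplest earlier proof of the full theorem that I know is Su's [Su]. It extends the DGA and its augmentation varieties to tangles. It then classifies boundary conditions by Barannikov normal form, determines the variety of each elementary tangle, and glues. Related categorical results are due to Haiden [Ha] for $\mathbb Z$-gradings and to Gorsky–Haiden [GH] for even periodic gradings.

### What is new

The contribution is the proof, which makes three simplifications.

1. **The complex is fixed and only a flag moves.** This removes Morse complex sequences, handleslide moves, tangle DGAs and gluing. The existence theorem for Barannikov normal forms is not needed either.
2. **Only returns require a computation.** It is a two-line change of basis. Switches then follow formally, because two distinct neighbours of a flag are neighbours of each other (Lemma 1). The three kinds of switch and the three kinds of departure are never distinguished.
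3. **The normalization comes from reading the front backwards.** One double count shows that the number of returns minus the number of departures is independent of the ruling, for all $m$ at once. No interlacing index is needed.

Several ingredients are borrowed, and I prove them in the form used here. The type of a flag is Barannikov's pairing [Ba], which Chekanov and Pushkar' [CP] related to rulings. The recursion (2) appears in [HR, §5]. Lemma 3 is a form of the usual comparison between different numbers of base points; compare [NR]. Sorting sequences of flags by type is Deodhar's idea [De], and its relation to rulings is known for closures of positive braids [STZ, A+]. The papers [HR, Su] also give parametrizations of the pieces of $V$. The theorem does not need these, and I do not reprove them.

### What is assumed

I use three standard facts.

* **Invariance.** The polynomial $R^m_L$ is a Legendrian isotopy invariant [CP]. Up to isomorphism and stabilization, the DGA is also invariant and is independent of the positions of the base points [Ch, ENS], [Ng, §2.5]. A stabilization adds generators $x,y$ with $\partial x=y$, so it multiplies $V$ by a point or an affine line. Hence both sides of the theorem are invariants, and we may use a plat front.
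* **The discs of a plat front** [Ng, §§2.3, 2.5], stated in §2.
* **Fibre dimension.** If a polynomial map between nonempty complex constructible sets is onto and all its fibres have dimension $f$, then the dimension of the source exceeds that of the target by $f$.

## 2. Plat fronts

This section recalls the two sides of the formula.

Take a plat front with $n$ left cusps, then $N$ crossings, then $n$ right cusps. Number the positions $1,\dots,2n$ from top to bottom. At each end, the $i$-th cusp joins positions $2i-1$ and $2i$. The $l$-th crossing exchanges positions $k_l$ and $k_l+1$.

*Slice $l$* is a vertical line just after the $l$-th crossing, and slice $0$ is just after the left cusps. Let $\mu_l\in(\mathbb Z/m)^{2n}$ list the Maslov potentials in slice $l$. A crossing is *graded* if its two strands have the same potential mod $m$, that is, if its degree is $0$ mod $m$.

### Rulings

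A *pairing* is a partition $\pi$ of $\{1,\dots,2n\}$ into pairs. Let $\iota$ be the pairing $\{1,2\},\{3,4\},\dots$, and let $\pi^k$ be $\pi$ with $k$ and $k+1$ exchanged.

Suppose $\{k,k+1\}\notin\pi$. We call $\pi$ *interlaced at $k$* if the pairs containing $k$ and $k+1$ can be written as $\{i,i'\},\{j,j'\}$ with $i<j<i'<j'$. Otherwise these pairs are nested or disjoint, and $\pi$ is *normal at $k$*. Exactly one of $\pi$ and $\pi^k$ is interlaced at $k$.

An *$m$-graded normal ruling* is a sequence of pairings $\rho=(\pi_0,\dots,\pi_N)$ with $\pi_0=\pi_N=\iota$, subject to the following rule. For each $l$, with $k=k_l$, we have $\{k,k+1\}\notin\pi_{l-1}$, and either

* $\pi_l=\pi_{l-1}^k$; or
* $\pi_l=\pi_{l-1}$ is normal at $k$ and the crossing is graded. Such a crossing is a *switch*.

A graded crossing that is not a switch is a *return* if $\pi_{l-1}$ is interlaced at $k$, and a *departure* if $\pi_l$ is. Write $s(\rho)$, $r(\rho)$, $r'(\rho)$ for the numbers of switches, returns and departures. By definition,
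$$R^m_L(z)=\sum_\rho z^{s(\rho)-n}.$$

### Augmentations

The DGA is generated by the crossings $b_1,\dots,b_N$ and by the right cusps $\gamma_1,\dots,\gamma_n$, which have degree $1$. Place each base point on the small loop that resolves a right cusp, and call these $c$ cusps *marked*.

For $i<j$, a *half-disc* ending at $(i,j)$ in slice $l$ is the region between two paths in the front. The paths start at a common left cusp, run rightwards without meeting again, and end at positions $i$ and $j$ of slice $l$. A path may turn a corner at a crossing only if the region covers a single quadrant there. This is the bottom quadrant for the upper path, and the top quadrant for the lower path.

By [Ng], the discs in the differential of a generator are the half-discs that end on its two strands just to its left, closed up at the generator. Each right cusp has one further disc, its small loop.

In the sign convention of [HR, §2.2], the sign of a closed-up half-disc is the product of the orientation signs of its corners and a sign depending only on the generator. The top and bottom quadrants of a crossing have opposite orientation signs, since they lie on opposite sides of the understrand.

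Let $a_l$ be $\varepsilon(b_l)$ times the orientation sign of the bottom quadrant of $b_l$. Weight a half-disc by the product over its corners of $a_l$ for a bottom quadrant at $b_l$, and $-a_l$ for a top quadrant. Let $A^l_{ij}$ be the total weight of the half-discs ending at $(i,j)$ in slice $l$, and put $u_i=A^N_{2i-1,2i}$. Then
$$\varepsilon(\partial b_l)=\pm A^{l-1}_{k_l,k_l+1},\qquad \varepsilon(\partial\gamma_i)=\pm u_i\pm\tau_i. \tag{1}$$
Here $\tau_i=1$ if $\gamma_i$ is unmarked, and $\tau_i=\varepsilon(t_j)^{\pm1}$ if it carries the $j$-th base point. The signs depend only on the oriented front, and their values will not matter.

The only nonzero entries of $A^0$ are $A^0_{2i-1,2i}=1$. At a crossing, a path either goes straight or turns. So, writing $A=A^{l-1}$, $A'=A^l$, $k=k_l$ and $a=a_l$, we have for $i<k$ and $j>k+1$
$$\begin{aligned}
A'_{k,j}&=A_{k+1,j}, & A'_{k+1,j}&=A_{k,j}+aA_{k+1,j},\\
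A'_{i,k+1}&=A_{i,k}, & A'_{i,k}&=A_{i,k+1}-aA_{i,k}.
\end{aligned}\tag{2}$$
Also $A'_{k,k+1}=0$, and all other entries are unchanged.

We will count the following set, which Lemma 3 compares with $V$:
$$X(\mathbb F)=\left\{a\in\mathbb F^N:\ \begin{array}{l}a_l=0\text{ at every ungraded crossing},\\ A^{l-1}_{k_l,k_l+1}=0\text{ for all }l,\quad u_i\ne0\text{ for all }i\end{array}\right\}.$$

## 3. Flags in one complex

Let $\mathbb F$ be any field. Let $E$ be the $\mathbb Z/m$-graded vector space with basis $e_1,\dots,e_{2n}$ of degrees $\mu_0$. Define
$$\delta e_{2i-1}=e_{2i},\qquad \delta e_{2i}=0.$$
Then $\delta^2=0$, and $\delta$ has degree $-1$.

A *flag* $F$ is a chain of graded subspaces
$$E=F_1\supset F_2\supset\dots\supset F_{2n+1}=0$$
with one-dimensional quotients and with $\delta F_i\subset F_{i+1}$. A *basis of $F$* is a homogeneous basis $w$ of $E$ with $F_i=\langle w_i,\dots,w_{2n}\rangle$. Its sequence of degrees depends only on $F$. The *standard flag* is the one with basis $e$.

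### Neighbours

Two distinct flags $F,F'$ are *$k$-neighbours* if $F_i=F'_i$ for all $i\ne k+1$. In that case $\delta F_k\subset F_{k+1}\cap F'_{k+1}=F_{k+2}$. Conversely, if $\delta F_k\subset F_{k+2}$, then every homogeneous line in the plane $F_k/F_{k+2}$ defines a flag. Listing these lines gives the following description, for any basis $w$ of $F$.

> **(∗)** If $\delta F_k\not\subset F_{k+2}$, then $F$ has no $k$-neighbours. Otherwise its $k$-neighbours are the distinct flags $F(a)$ with bases
> $$(w_1,\dots,w_{k-1},\ w_{k+1},\ w_k+aw_{k+1},\ w_{k+2},\dots,w_{2n}).$$
> Here $a$ ranges over $\mathbb F$ if $\deg w_k=\deg w_{k+1}$, and $a=0$ otherwise.

In particular, passing to a $k$-neighbour exchanges the $k$-th and $(k+1)$-st degrees.

### Types

A basis $w$ of $F$ is a *$\pi$-basis* if $\delta w_i=w_{i'}$ for every pair $\{i<i'\}$ of $\pi$. This forces $\delta w_{i'}=0$. If $F$ has a $\pi$-basis, we say that $F$ has *type $\pi$*. The standard flag has type $\iota$.

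For a flag of type $\pi$,
$$\dim(\delta F_i\cap F_j)=\#\{\{p<p'\}\in\pi:\ p\ge i,\ p'\ge j\}.\tag{3}$$
These numbers determine $\pi$ by inclusion–exclusion, so a flag has at most one type. A $\pi$-basis also shows that
$$\delta F_k\not\subset F_{k+2}\iff\{k,k+1\}\in\pi.\tag{4}$$

**Lemma 1.** *Let $F$ have type $\pi$, with $\{k,k+1\}\notin\pi$.*

1. *If $\pi$ is interlaced at $k$, then all $k$-neighbours of $F$ have type $\pi^k$.*
2. *If $\pi$ is normal at $k$, then one $k$-neighbour has type $\pi^k$ and all the others have type $\pi$.*

*Proof.* Apply (∗) to a $\pi$-basis $w$. Exchanging $w_k$ and $w_{k+1}$ gives a $\pi^k$-basis of $F(0)$. If their degrees differ, this is the only neighbour and we are done. So assume their degrees are equal.

(1) Let $\{i,i'\},\{j,j'\}$ be the two pairs, with $i<j<i'<j'$. Then $(k,k+1)$ is one of $(i,j)$, $(j,i')$, $(i',j')$. Given $a\in\mathbb F$, change the basis by
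$$\begin{array}{ll}
w_j\mapsto w_j+aw_{i'} &\text{if }(k,k+1)=(j,i'),\\[2pt]
w_i\mapsto w_i+aw_j,\quad w_{i'}\mapsto w_{i'}+aw_{j'}\quad&\text{otherwise.}
\end{array}$$
The change is triangular. It preserves homogeneity, because $\deg w_i-\deg w_j=\deg w_{i'}-\deg w_{j'}$. It also preserves the relations $\delta w_i=w_{i'}$ and $\delta w_j=w_{j'}$. The result is therefore another $\pi$-basis of $F$, and its $k$-th vector is $w_k+aw_{k+1}$. Exchanging its $k$-th and $(k+1)$-st vectors gives a $\pi^k$-basis of $F(a)$.

(2) The type $\pi^k$ of $F(0)$ is interlaced at $k$. Every $F(a)$ with $a\neq0$ is a $k$-neighbour of $F(0)$, so by part (1) it has type $(\pi^k)^k=\pi$. ∎

## 4. Augmentations are walks

A *walk* is a sequence of flags $F^0,\dots,F^N$ in which $F^0$ is standard and each $F^l$ is a $k_l$-neighbour of $F^{l-1}$. The flag $F^l$ then has degrees $\mu_l$. By (∗), (4) and Lemma 1, every flag of a walk has a type.

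**Lemma 2.** *The points of $X(\mathbb F)$ correspond bijectively to the walks whose last flag has type $\iota$.*

*Proof.* We choose $a_1,a_2,\dots$ and $F^1,F^2,\dots$ in step. Suppose that $F^{l-1}$ has been given a basis $v$ with
$$\delta v_i=\sum_{j>i}A^{l-1}_{ij}v_j.$$
For $l=1$ we take $v=e$. Put $k=k_l$.

The equation $A^{l-1}_{k,k+1}=0$ says that $\delta F^{l-1}_k\subset F^{l-1}_{k+2}$. If it fails, neither sequence can be continued. If it holds, (∗) matches the allowed values of $a_l$ bijectively with the possible flags $F^l$. It gives $F^l$ the basis $v'$ with
$$v'_k=v_{k+1},\qquad v'_{k+1}=v_k+a_lv_{k+1},$$
and with the other vectors unchanged. Apply $\delta$ to this basis, and substitute $v_{k+1}=v'_k$ and $v_k=v'_{k+1}-a_lv'_k$. The resulting coefficients are exactly those in (2). So the matrix of $\delta$ in the basis $v'$ is $A^l$, and the induction continues.

At the end, $u_i\neq0$ says that $\delta F^N_{2i-1}\not\subset F^N_{2i+1}$. By (4), this holds for all $i$ exactly when $F^N$ has type $\iota$. ∎

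**Lemma 3.** *Let $\eta=n$ if $m=1$, and $\eta=0$ otherwise. Over every field,*
$$V\times(\mathbb F^\times)^{n-c}\cong X\times\mathbb F^{\eta}.$$

*Proof.* The values $\varepsilon(\gamma_i)$ do not occur in the equations given by (1). They are free if $m=1$ and zero otherwise. At a marked cusp, the equation requires $u_i\ne0$ and then determines $\varepsilon(t_j)$. At an unmarked cusp, it prescribes a value $\pm1$ for $u_i$. Thus $V\cong Y\times\mathbb F^\eta$, where $Y\subset X$ is the set on which the $n-c$ unmarked $u_i$ take their prescribed values.

Cutting the link at its right cusps leaves $n$ arcs. Give each arc a nonzero scalar, and let $\lambda_l(i)$ be the scalar at position $i$ of slice $l$. Rescale
$$a_l\mapsto a_l\,\lambda_{l-1}(k_l)/\lambda_{l-1}(k_l+1).$$
By induction using (2), this multiplies $A^l_{ij}$ by $\lambda_l(i)/\lambda_l(j)$. The case $l=0$ holds because both strands of a left cusp lie on one arc. So rescaling preserves $X$, and it multiplies $u_i$ by the ratio of the scalars on the two arcs meeting at $\gamma_i$.

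The unmarked cusps join the arcs of each component into a chain. Fix the scalar $1$ on the first arc of each chain. The $n-c$ ratios at unmarked cusps can then be chosen freely, and they determine the remaining scalars as Laurent monomials. Hence each point of $X$ is uniquely such a rescaling of a point of $Y$, and $X\cong Y\times(\mathbb F^\times)^{n-c}$. ∎

## 5. Proof of the theorem

### Step 1: sort the walks by ruling

By (∗), (4) and Lemma 1, the types along a walk ending in type $\iota$ form an $m$-graded normal ruling. So Lemma 2 partitions $X$ into sets $X_\rho$, one for each ruling $\rho$. If there is no ruling, then $X$ and $V$ are empty. Assume from now on that a ruling exists.

Fix $\rho=(\pi_0,\dots,\pi_N)$ and work over $\mathbb F_q$. Require each $F^l$ to have type $\pi_l$ and degrees $\mu_l$. By (∗) and Lemma 1, the number of ways to take one step in either direction is as follows.

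| crossing $l$ | choices of $F^l$ given $F^{l-1}$ | choices of $F^{l-1}$ given $F^l$ |
|---|:-:|:-:|
| ungraded | $1$ | $1$ |
| switch | $q-1$ | $q-1$ |
| return | $q$ | $1$ |
| departure | $1$ | $q$ |

Multiplying the forward counts gives
$$|X_\rho(\mathbb F_q)|=(q-1)^{s(\rho)}q^{r(\rho)}.\tag{5}$$

Over $\mathbb C$, consider the tuples $(a_1,\dots,a_l)$ that give partial walks with types $\pi_0,\dots,\pi_l$. They form a constructible set, because the bases in Lemma 2 depend polynomially on $a$, and types are specified by the rank conditions (3). Forgetting $a_l$ maps this set onto the corresponding set for $l-1$. By Lemma 1, every fibre is a line minus a point at a switch, a line at a return, and a point otherwise. Therefore
$$\dim X_\rho(\mathbb C)=s(\rho)+r(\rho).\tag{6}$$

### Step 2: count from both ends

Over $\mathbb F_q$, let $P_0$ and $P_N$ be the numbers of flags of type $\iota$ with degrees $\mu_0$ and $\mu_N$, respectively. Neither number depends on $\rho$, and $P_0>0$.

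Drop the requirement that $F^0$ be standard. Count all sequences $F^0,\dots,F^N$ in which $F^l$ has type $\pi_l$ and degrees $\mu_l$, and in which $F^{l-1},F^l$ are $k_l$-neighbours. Using the table from the left and then from the right gives
$$P_0\,(q-1)^{s(\rho)}q^{r(\rho)}=P_N\,(q-1)^{s(\rho)}q^{r'(\rho)}.$$
So $r(\rho)-r'(\rho)$ is independent of $\rho$. The sum $s(\rho)+r(\rho)+r'(\rho)$ is the number of graded crossings, so it too is independent of $\rho$. Averaging these two quantities shows that
$$\kappa=r(\rho)+\tfrac12 s(\rho)$$
is the same for all rulings.

### Step 3: add up

We have $q-1=q^{1/2}z$ and $\max_\rho s(\rho)=d+n$. So (5) and (6) give
$$|X(\mathbb F_q)|=q^\kappa\sum_\rho z^{s(\rho)}=q^\kappa z^nR^m_L(z),\qquad \dim X(\mathbb C)=\kappa+\frac{d+n}2.$$
By Lemma 3 and the identity $1-q^{-1}=q^{-1/2}z$,
$$\begin{aligned}
\mathit{Aug}_m(L,q)&=(1-q^{-1})^{c-n}\,q^{-\dim X(\mathbb C)}\,|X(\mathbb F_q)|\\
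&=(q^{-1/2}z)^{c-n}\,q^{-(d+n)/2}\,z^nR^m_L(z)\\
&=q^{-(d+c)/2}\,z^c\,R^m_L(z).\qquad\blacksquare
\end{aligned}$$

**Example.** For the right-handed trefoil with $m=0$, take $n=2$, $(k_1,k_2,k_3)=(2,2,2)$ and $\mu_0=(2,1,1,0)$. The recursion gives $u_2=-u_1=a_1+a_3+a_1a_2a_3$. Thus $V$ is a surface $a_1+a_3+a_1a_2a_3=\pm1$, which has $q^2+1$ points. There are three rulings, with $(s,r)=(3,0),(1,1),(1,1)$, so $R^0_L=z+2z^{-1}$. Both sides of the theorem equal $1+q^{-2}$.
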